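\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\bolde}{\mathbf{e}}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\Wr}{\mathrm{Wr}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\Conf}{\mathrm{Conf}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\newcommand{\defn}[1]{\textbf{#1}}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\title{The Petri problem on the line, real flags,\\ and moving ramification points}
\author{Claude}
\date{Autonomous unpublished manuscript}

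\begin{document}
\maketitle

\begin{abstract}
The Gieseker--Petri theorem says that varieties of linear series on a general
curve are smooth. It is known to remain true when ramification is imposed at
two points. We study larger numbers of points, in genus zero.

For fixed points in arbitrary position, we prove smoothness at every linear
series whose osculating flags at the marked points are simultaneously real.
Neither the points nor the series need be real.

For moving points we settle the problem. The varieties of linear series of rank
$r$ with $m$ ramification points of prescribed types are all smooth if and only
if $r=1$ or $m\leq 3$. Smoothness already fails when a single point of weight two
moves and all the others are fixed and general. The problem for fixed general
points and non-real flags is not resolved here.
\end{abstract}

\section{Introduction}

\subsection{Linear series and ramification}

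Let $P=\CC_d[z]$ be the space of polynomials of degree at most $d$. For
$a\in\CC$ let $\ord_a p$ be the order of vanishing of $p$ at $a$, and put
$\ord_\infty p:=d-\deg p$. Write $F_n(a):=\{p\in P\mid \ord_a p\geq n\}$.

A \defn{linear series} of rank $r\geq 1$ is a subspace $V\subset P$ of dimension
$k=r+1$. The orders at $a\in\PP^1$ of its non-zero elements form its
\defn{vanishing sequence} $e=(e_1<\dots<e_k)$ at $a$. The \defn{weight} of this
sequence is $|e|:=\sum_j(e_j-j+1)$. For finite $a$, the weight is the order of
the Wronskian of $V$ at $a$. The weights at all points of $\PP^1$ add up to
\[
   N:=k(d+1-k)=\dim\Gr(k,P)\,.
\]
The series with vanishing sequence exactly $e$ at $a$ form a Schubert cell
$X_e(a)$, of codimension $|e|$ in $\Gr(k,P)$. For distinct points
$a_1,\dots,a_m$, consider the intersection
\begin{equation}
\label{eqn:fixed}
   X_{e^1}(a_1)\cap\dots\cap X_{e^m}(a_m)\,.
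\end{equation}
We will use two known results about it.

\begin{theorem}
\label{thm:known}
Suppose that $|e^1|+\dots+|e^m|=N$.
\begin{enumerate}
\item[(i)] \textup{(Eisenbud--Harris \cite{EH1})} The intersection
\eqref{eqn:fixed} is finite.
\item[(ii)] \textup{(Mukhin--Tarasov--Varchenko \cite{MTV})} If
$a_1,\dots,a_m\in\RR\PP^1$, it is transverse.
\end{enumerate}
\end{theorem}

\subsection{Fixed and moving points}

On a general curve with general marked points, linear series with imposed
ramification form a variety of the expected dimension \cite{EH2}. The
\defn{Petri problem} asks whether the locus with exactly the imposed ramification
is smooth. Gieseker \cite{Gie} proved this when there are no marked points, and
Chan, Osserman and Pflueger \cite{COP} proved it for at most two. These results
leave open the case of three or more points, even in genus zero, where the
question is whether \eqref{eqn:fixed} is transverse for general $a_i$. For
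one-dimensional intersections with real $a_i$, Levinson \cite{Lev} showed that
the real points are smooth.

The problem has a second form, in which the types of ramification are prescribed
but the points may move. Let $\bolde=(e^1,\dots,e^m)$ be a list of sequences of
positive weight, with total weight $N$. Let $\Conf_m$ be the space of $m$-tuples
of distinct points of $\PP^1$. The \defn{ramification stratum} of type $\bolde$ is
\[
   \calH(\bolde):=\{(a_1,\dots,a_m,V)\in\Conf_m\times\Gr(k,P)
   \mid V\in X_{e^i}(a_i)\text{ for all }i\}\,,
\]
regarded as the scheme-theoretic intersection of $m$ smooth subvarieties. For
$r=1$ these are essentially Hurwitz spaces, which are smooth. Speyer \cite{Spe}
studied these families over the moduli space of stable rational curves, and
Farkas \cite{Far} studied the dimension of loci with unassigned ramification
points in higher genus. We ask whether the strata are smooth in higher rank.

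\subsection{Statements of results}

Split the vanishing sequence of $V$ at $a$ into maximal \defn{runs} of
consecutive integers. The \defn{osculating flag} of $V$ at $a$ is the partial
flag in $V$ formed by the subspaces $V\cap F_n(a)$, where $n$ is the first term
of a run. Flags in $V$ are \defn{simultaneously real} if some antilinear
involution of $V$ preserves all of them. This involution need not have anything
to do with conjugation of polynomials.

Our first result concerns fixed points.

\begin{theorem}
\label{thm:realflags}
Let $a_1,\dots,a_m\in\PP^1$ be any distinct points, let $e^1,\dots,e^m$ be any
sequences, and let $V$ lie in \eqref{eqn:fixed}. If the osculating flags of $V$
at $a_1,\dots,a_m$ are simultaneously real, then \eqref{eqn:fixed} is transverse
at $V$.
\end{theorem}

No condition is placed on the other ramification points of $V$. For some
ramification types the hypothesis always holds.

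\begin{corollary}
\label{cor:dynkin}
Suppose that $m=3$, and that $e^i$ has $p_i$ runs, where
$\frac1{p_1}+\frac1{p_2}+\frac1{p_3}>1$. Then \eqref{eqn:fixed} is transverse at
all of its points.
\end{corollary}

For moving points, we determine exactly which ranks and numbers of points
guarantee smoothness.

\begin{theorem}
\label{thm:classification}
Fix $r\geq1$ and $m\geq 2$. If $r=1$ or $m\leq3$, then every ramification stratum
of rank $r$ with $m$ points is smooth. If $r\geq2$ and $m\geq4$, then some such
stratum has at least two analytic branches through one of its points. In
particular, it is neither smooth nor normal.
\end{theorem}

One moving point is enough to produce a singularity.

\begin{theorem}
\label{thm:onepoint}
Let $n\geq2$, $r=3$ and $d=2n+3$. Fix distinct points $a_0,\dots,a_n\in\PP^1$
that are either general or all real. Let $S$ be the curve of pairs $(b,V)$, with
$b\notin\{a_0,\dots,a_n\}$, such that $V$ has vanishing sequence
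\[
  (0,n,n+2,2n+2)\text{ at }a_0,\qquad
  (0,2,3,5)\text{ at }a_1,\dots,a_n,\qquad
  (0,1,3,4)\text{ at }b\,.
\]
Then $S$ is singular.
\end{theorem}

Here the moving point has weight two. With weight one, the point $b$ would just
be the last remaining zero of the Wronskian, and we would be back in the problem
with fixed points.

The singularities become arbitrarily bad as the rank grows.

\begin{theorem}
\label{thm:branches}
For every $s\geq1$, there is a ramification stratum of rank $2s-1$ with four
points that has at least $2^{s-1}$ branches through one point.
\end{theorem}

\begin{remark}
These results do not settle the Petri problem for fixed general points.
Theorem~\ref{thm:realflags} says nothing about series whose flags are not
simultaneously real, and each of our counterexamples has a moving point. We also
treat only genus zero.
\end{remark}

To prove Theorem~\ref{thm:realflags}, we turn a failure of transversality into an
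exact matrix-valued $1$-form of rank one, and pair this form with its conjugate.
Such a pairing goes back to Faltings' work on real projective structures
\cite{Fal}; see \cite{DW} for an extension of his discreteness theorem to higher
rank. For pencils, the closest earlier result is that of Montiel and Ros
\cite{MR} on meromorphic functions whose branch values lie on a circle.

\subsection{Outline}

Section~\ref{sec:real} proves Theorem~\ref{thm:realflags} and
Corollary~\ref{cor:dynkin}. Section~\ref{sec:strata} treats the smooth strata and
gives a criterion for finding branches. In Section~\ref{sec:fibre} we prove
Theorems~\ref{thm:onepoint} and~\ref{thm:branches}. Section~\ref{sec:plane} gives
an example of rank two, which completes the proof of
Theorem~\ref{thm:classification}.

\section{Real flags}
\label{sec:real}

\subsection{Conormal vectors as rational functions}

After a M\"obius transformation, we may assume that $a_1,\dots,a_m$ are finite.
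The trace pairing identifies the cotangent space of $\Gr(k,P)$ at $V$ with
$\Hom(P/V,V)$. We view its elements as endomorphisms of $P$ that kill $V$ and
have image in $V$.

The cell $X_e(a)$ is an orbit of the stabilizer of the flag $F_\bullet(a)$.
Hence $\xi\in\Hom(P/V,V)$ is conormal to it at $V$ if and only if
\[
   \xi F_n(a)\subset F_{n+1}(a)\qquad\text{for all }n\,.
\]
Call $(\xi_1,\dots,\xi_m)$ a \defn{relation} at $V$ if each $\xi_i$ is conormal to
$X_{e^i}(a_i)$ at $V$, and $\sum_i\xi_i=0$. The intersection \eqref{eqn:fixed} is
transverse at $V$ if and only if every relation is zero.

Suppose $V$ has vanishing sequence $e$ at $a$, and let $n_j$ be the first term of
the run containing $e_j$. A basis $v_1,\dots,v_k$ of $V$ is \defn{adapted} at $a$
if, for each $j$, the space $V\cap F_{n_j}(a)$ is spanned by the $v_l$ with
$n_l\geq n_j$. In particular $\ord_a v_j\geq n_j$.

\begin{lemma}
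\label{lem:eta}
For every relation $(\xi_1,\dots,\xi_m)$ at $V$, there is a $V$-valued rational
function $\eta(z)$ with the following properties.
\begin{enumerate}
\item[(i)] Its poles are among the $a_i$, and $\eta(z)=O(|z|^{-d-2})$ as
$z\to\infty$.
\item[(ii)] $\xi_i(p)=\Res_{a_i}p(z)\eta(z)\,dz$ for all $p\in P$ and all $i$.
\item[(iii)] In any basis adapted at $a_i$, the $j$th component $\eta_j$ has a
pole of order at most $n_j$ at $a_i$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix $i$, put $a=a_i$, and write $\xi_i(p)=\sum_j\ell_j(p)v_j$ in a basis adapted
at $a$. Let $n_j,\dots,n'$ be the run containing $e_j$. Each of these orders
occurs in $V$, so
\[
   F_{n_j}(a)=\big(V\cap F_{n_j}(a)\big)+F_{n'+1}(a)\,.
\]
The map $\xi_i$ kills the first summand. It sends the second into
$V\cap F_{n'+1}(a)$, which is spanned by the $v_l$ with $n_l>n_j$. Thus $\ell_j$
vanishes on $F_{n_j}(a)$.

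It follows that $\xi_i(p)=\Res_a p\,\eta^{(i)}\,dz$, where the $j$th component of
$\eta^{(i)}$ is a linear combination of $(z-a)^{-1},\dots,(z-a)^{-n_j}$. A polar
part of order at most $d+1$ is determined by its residues against $P$, so
$\eta^{(i)}$ does not depend on the basis.

Put $\eta:=\sum_i\eta^{(i)}$. Then (ii) and (iii) hold. Since $\sum_i\xi_i=0$, the
residue theorem gives $\Res_\infty z^n\eta\,dz=0$ for $0\leq n\leq d$. As $\eta$
vanishes at $\infty$, this proves (i).
\end{proof}

\subsection{A positivity argument}

\begin{proof}[Proof of Theorem~\ref{thm:realflags}]
Take a relation at $V$, and let $\eta$ be as in Lemma~\ref{lem:eta}. Define
$\theta(z)\in\End(V)$ by
\[
   \theta(z)v:=v(z)\,\eta(z)\,.
\]
The form $\theta\,dz$ is regular at $\infty$, and its residue at $a_i$ is
$\xi_i|_V=0$. Therefore $\theta=\Psi'$ for an $\End(V)$-valued rational function
$\Psi$ whose poles are among the $a_i$.

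Fix an antilinear involution of $V$ that preserves the $m$ osculating flags. It
defines a conjugation on $\End(V)$, which is entrywise conjugation in any real
basis. In such a basis $\theta_{jl}=\eta_j(z)v_l(z)$, and hence
\begin{equation}
\label{eqn:square}
   \tr(\theta\bar\theta)
   =\sum_{j,l}\eta_j(z)\,v_l(z)\,\overline{\eta_l(z)}\;\overline{v_j(z)}
   =\Big|\sum_j\eta_j(z)\,\overline{v_j(z)}\Big|^2\,.
\end{equation}
The $1$-form $\beta:=\tr(\Psi\,d\bar\Psi)$ is smooth on
$\PP^1\setminus\{a_1,\dots,a_m\}$, and
$d\beta=\tr(\theta\bar\theta)\,dz\wedge d\bar z$.

We claim that the integral of $\beta$ around $|z-a_i|=\varepsilon$ tends to zero
with $\varepsilon$. The osculating flag at $a_i$ is real, so there is a real basis
adapted at $a_i$. Let $\psi$ be the constant term in the Laurent expansion of
$\Psi$ at $a_i$. By Lemma~\ref{lem:eta}(iii) and termwise integration, on the
circle we have
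\[
   \theta_{jl}=O(\varepsilon^{\,n_l-n_j})\,,\qquad
   (\Psi-\psi)_{jl}=O(\varepsilon^{\,1+n_l-n_j})\,.
\]
The form $\tr(\psi\,d\bar\Psi)$ is exact, so
\[
   \oint\beta=\oint\sum_{j,l}(\Psi-\psi)_{jl}\,\overline{\theta_{lj}}\,d\bar z
   =O(\varepsilon^2)\,.
\]
This proves the claim.

By Stokes' theorem, the non-negative function \eqref{eqn:square} has integral
zero. Thus $\sum_j\eta_j(z)\overline{v_j(z)}$ vanishes identically. Differentiating
with respect to $\bar z$, we obtain
\[
   \sum_j\eta_j(z)\,\overline{v_j^{(n)}(z)}=0\qquad\text{for }n=0,\dots,k-1\,.
\]
The Wronskian of $v_1,\dots,v_k$ is not identically zero, so $\eta=0$. By
Lemma~\ref{lem:eta}(ii), the relation is zero.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:dynkin}]
The three osculating flags form a representation of a star-shaped quiver, with
$V$ at the centre and arms of lengths $p_i-1$. The inequality says that this is a
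Dynkin quiver. By Gabriel's theorem \cite{Gab}, its indecomposable representations
correspond to the positive roots over any field. So every complex representation
is the complexification of a real one. The flags are therefore simultaneously
real, and Theorem~\ref{thm:realflags} applies.
\end{proof}

\section{Ramification strata}
\label{sec:strata}

\subsection{The smooth cases}

\begin{proposition}
\label{prop:smooth}
If $m\leq3$ or $r=1$, then $\calH(\bolde)$ is smooth.
\end{proposition}

\begin{proof}
We show that the $m$ subvarieties defining $\calH(\bolde)$ are transverse. We may
again assume that the $a_i$ are finite. Translation sends $V\in X_e(a)$ to
$\{v(z-t)\mid v\in V\}\in X_e(a+t)$. Hence the conormal vectors to the $i$th
subvariety are the pairs $\big(\tr(\xi_i\partial_z)\,da_i,\ \xi_i\big)$, with $\xi_i$
conormal to $X_{e^i}(a_i)$. We must therefore show that a relation satisfying
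\begin{equation}
\label{eqn:moving}
   \tr(\xi_i\partial_z)=0\qquad\text{for all }i
\end{equation}
is zero.

If $m\leq3$, a M\"obius transformation makes all of the points real. By
Theorem~\ref{thm:known}(ii), there are no non-zero relations at all.

Suppose $r=1$. With $\eta$ as in Lemma~\ref{lem:eta}, consider
\[
   g_0:=\eta_1v_1+\eta_2v_2\,,\qquad g_1:=\eta_1v_1'+\eta_2v_2'\,.
\]
These rational functions do not depend on the basis, and they vanish at $\infty$.
Using a basis adapted at $a_i$, we see that $g_0$ is regular at $a_i$. Likewise
$g_1$ has at most a simple pole there, with residue $\tr(\xi_i\partial_z)$. By
\eqref{eqn:moving}, neither function has a pole, so $g_0=g_1=0$. Since
$\Wr(v_1,v_2)\neq0$, we conclude that $\eta=0$.
\end{proof}

\subsection{Counting branches}

Fix the positions of $m-c$ of the marked points. We call the resulting subscheme
of $\calH(\bolde)$ a \defn{slice}. It is locally defined by $N$ equations in a
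manifold of dimension $N+c$. By Theorem~\ref{thm:known}(i), it has finite fibres
over the positions of the other $c$ points. Hence it has pure dimension $c$.

\begin{lemma}
\label{lem:branches}
Let $\phi:Y\to Z$ be an injective holomorphic map between complex analytic sets of
the same pure dimension, and let $y\in Y$. Then $Z$ has at least as many branches
at $\phi(y)$ as $Y$ has at $y$.
\end{lemma}

\begin{proof}
The germ of $\phi$ at $y$ is finite. So each branch of $Y$ maps onto an irreducible
germ of the same dimension, which is a branch of $Z$. By injectivity, distinct
branches have distinct images.
\end{proof}

\begin{lemma}
\label{lem:increase}
Suppose that some stratum of rank $r$ with $m$ points has at least two branches
through a point. Then the same holds for $(r+1,m)$ and for $(r,m+1)$.
\end{lemma}

\begin{proof}
By the action of $\PGL_2(\CC)$, a stratum is locally the product of a disc and its
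slice $a_m=\infty$. On this slice, consider the map
\[
   V\ \mapsto\ \{f\in\CC_{d+1}[z]\mid f'\in V\}\,.
\]
It replaces a vanishing sequence $e$ by $(0,e_1+1,\dots,e_k+1)$ at each finite
point, and by $(e_1,\dots,e_k,d+1)$ at $\infty$. It creates no new ramification
points. So it is an injective morphism to the corresponding slice of a stratum of
rank $r+1$ with $m$ points.

Next, let $b\in\CC$ be distinct from the $a_i$. The series
$(z-b)V\subset\CC_{d+1}[z]$ has vanishing sequence $(1,\dots,k)$ at $b$, and the
same sequences as $V$ elsewhere. This defines an injective morphism from an open
subset of $\calH(\bolde)\times\CC$ to a stratum of rank $r$ with $m+1$ points.

Lemma~\ref{lem:branches} applies to both maps.
\end{proof}

\section{Fibre products inside strata}
\label{sec:fibre}

\subsection{Iterated integrals}

The following construction is due to Mukhin and Varchenko \cite{MV}, and its
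residue conditions are the Bethe equations. We include a proof of the form that
we need.

Let $T_1,\dots,T_{k-1}$ and $y_1,\dots,y_{k-1}$ be monic polynomials. Put
$y_0=y_k=1$, and
\[
   \omega_j:=\frac{T_j\,y_{j-1}\,y_{j+1}}{y_j^2}\qquad\text{for }j=1,\dots,k-1\,.
\]

\begin{lemma}
\label{lem:integrals}
Suppose that each $y_j$ has simple roots and is coprime to $y_{j-1}y_{j+1}$ and to
$T_1\dotsb T_{k-1}$. Suppose also that each $\omega_j$ has non-negative degree, and
that all of its residues vanish. Then
\[
   f_1:=y_1\,,\qquad
   f_{j+1}:=y_1\int\omega_1\int\omega_2\dotsb\int\omega_j\quad(1\leq j<k)
\]
are polynomials. Their span $V$ has the following properties.
\begin{enumerate}
\item[(i)] $\deg f_{j+1}=\deg f_j+\deg\omega_j+1$.
\item[(ii)] At each finite point $a$, the vanishing sequence of $V$ is given by
$e_1=0$ and $e_{j+1}=e_j+\ord_aT_j+1$.
\item[(iii)] $V$ determines $y_1,\dots,y_{k-1}$.
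\end{enumerate}
\end{lemma}

\begin{proof}
Let $U_k:=\CC$. For $j<k$, let $U_j$ be the space of functions $f$ such that
\[
   (f/y_j)'=\omega_j\,g/y_{j+1}=T_j\,y_{j-1}\,g/y_j^2
   \qquad\text{for some }g\in U_{j+1}\,.
\]
Then $V=U_1$. We show by descending induction that $U_j$ consists of polynomials.

The right hand side has at most double poles, located at the roots of $y_j$. Let
$t$ be such a root, and put $h:=g/y_{j+1}$. Then $h$ is regular at $t$. Moreover
$h'(t)=0$: either $h$ is constant, or the definition of $U_{j+1}$ gives $h'$ a
factor of $y_j$. Hence $\Res_t\omega_jh\,dz=h(t)\Res_t\omega_j\,dz=0$. So $f/y_j$
is rational, with at most simple poles at the roots of $y_j$, and $f$ is a
polynomial.

Statement (i) holds because every $\omega_j$ has non-negative degree. We also have
\begin{equation}
\label{eqn:partialwr}
   \Wr(f_1,\dots,f_j)=y_1^j\,\omega_1^{j-1}\dotsb\omega_{j-1}
   =y_j\,T_1^{j-1}T_2^{j-2}\dotsb T_{j-1}\,.
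\end{equation}
Taking $j=k$ shows that $V$ is unramified at every finite point that is not a root
of some $T_j$. If $a$ is such a root, then no $y_j$ vanishes at $a$, and (ii)
follows by starting all of the integrals at $a$.

Finally, $V$ determines the $T_j$ by (ii), and the spans of $f_1,\dots,f_j$ by (i).
So \eqref{eqn:partialwr} gives (iii).
\end{proof}

The series $V$ depends holomorphically on the roots of the $y_j$ and $T_j$.

\subsection{Two independent roots}

The residue condition at a root of $y_j$ does not involve $y_{j\pm2}$. We use this
to make two different roots satisfy the same equation.

\begin{proof}[Proof of Theorem~\ref{thm:onepoint}]
The weights add up to $(4n-2)+4n+2=8n=N$, so $S$ is a slice of dimension one.
Move $a_0$ to $\infty$, by a real transformation if the points are real. Put
\[
   A(z):=\prod_{i=1}^n(z-a_i)\,,\qquad G(x):=x+\frac{A(x)}{A'(x)}\,.
\]
We apply Lemma~\ref{lem:integrals} with $k=4$ and
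\[
   (T_1,T_2,T_3)=(A,\ z-b,\ A)\,,\qquad
   (y_1,y_2,y_3)=(z-x_1,\ z-u,\ z-x_2)\,.
\]
The residue conditions are
\begin{equation}
\label{eqn:bethe}
   u=G(x_1)=G(x_2)\,,\qquad
   \frac1{b-u}=\frac1{u-x_1}+\frac1{u-x_2}\,.
\end{equation}
The $\omega_j$ have degrees $n-1$, $1$, $n-1$, so the $f_j$ have degrees $1$,
$n+1$, $n+3$, $2n+3$. Thus every solution of \eqref{eqn:bethe} that satisfies the
coprimality hypotheses, and has $A(b)\neq0$, gives a point of $S$.

Call $x_0\in\CC$ \defn{good} if $A(x_0)A'(x_0)\neq0$, $G'(x_0)=0$, and neither of
\[
   u_0:=x_0+\frac{A(x_0)}{A'(x_0)}\,,\qquad
   b_0:=x_0+\frac32\,\frac{A(x_0)}{A'(x_0)}
\]
is a root of $A$. Suppose that $x_0$ is good. Then $x_0,u_0,b_0$ are distinct, and
$(x_1,x_2,u,b)=(x_0,x_0,u_0,b_0)$ solves \eqref{eqn:bethe}.

Let $Y$ be the germ of the curve $G(x_1)=G(x_2)$ at $(x_0,x_0)$. In a suitable local
coordinate $t$ at $x_0$ we have $G=u_0+t^\nu$ with $\nu\geq2$, so $Y$ has $\nu$
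branches. Equations \eqref{eqn:bethe} define $u$ and $b$ as holomorphic functions on
$Y$. We obtain a map $Y\to S$, which is injective by
Lemma~\ref{lem:integrals}(iii). By Lemma~\ref{lem:branches}, $S$ is singular.

It remains to find a good point. The numerator of $G'$ is
\[
   2A'^2-AA''=A^2\bigg(\Big(\sum_i\frac1{x-a_i}\Big)^2+\sum_i\frac1{(x-a_i)^2}\bigg)\,,
\]
a polynomial of degree $2n-2>0$. If the $a_i$ are real, it is positive on $\RR$, so
it has a root $x_0$ in the upper half-plane. There $A'/A=\sum_i(x_0-a_i)^{-1}$ has
negative imaginary part. Hence $u_0$ and $b_0$ also lie in the upper half-plane,
and $x_0$ is good.

The tuples $(a_1,\dots,a_n)$ that admit a good point form a constructible set. It
contains all tuples of distinct real numbers, so it is Zariski-dense. It therefore
contains a non-empty Zariski-open set.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:branches}]
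Let $k=2s$. For $i=1,\dots,s$, put
\[
   T_{2i-1}:=(z^2-1)(z-b)\,,\qquad y_{2i-1}:=z-x_i\,,
\]
and put $T_j=y_j=1$ for even $j$. For even $j$, the function $\omega_j$ is a
quadratic polynomial. For odd $j$ it has degree one, and the residue conditions are
\[
   b=G(x_1)=\dots=G(x_s)\,,\qquad\text{where }G(x):=\frac{3x^2-1}{2x}\,.
\]
The function $G$ has a simple critical point at $x_0=\sqrt{-1/3}$, with value
$3x_0$. The numbers $x_0$, $3x_0$, $1$, $-1$ are distinct, so
Lemma~\ref{lem:integrals} applies near $(x_0,\dots,x_0)$. There the curve
$G(x_1)=\dots=G(x_s)$ is isomorphic to $t_1^2=\dots=t_s^2$, which has $2^{s-1}$
branches.

This germ maps injectively to a slice with fixed points $1,-1,\infty$ and moving
point $b$. The whole stratum is the product of this slice with $\PGL_2(\CC)$, and
the result follows from Lemma~\ref{lem:branches}.
\end{proof}

\section{Plane curves}
\label{sec:plane}

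\subsection{A stratum of sextics}

In rank two there are only two polynomials $y_j$, so we need a different
construction.

\begin{proposition}
\label{prop:sextics}
Let $r=2$, $d=6$, $m=4$, and $e^i=(0,2,4)$ for all $i$. Then $\calH(\bolde)$ has at
least two branches through some point.
\end{proposition}

We look among the series fixed by $z\mapsto-z$, which are spanned by even and odd
polynomials. Purbhoo \cite[Section 3]{Pur} counted these fixed points for the same
Schubert problem: four of its eight solutions are fixed. We will see that they lie
on two curves, and that these curves cross.

\begin{proof}
Put $w:=z^2$, $q(w):=C+Bw+w^2$ and $f(z):=z\,q(z^2)$. For $\sigma\neq0$ and a choice
of $\sqrt\sigma$, let $g_\sigma(w)$ be the cubic Taylor polynomial of
$\sqrt w\,q(w)$ at $w=\sigma$. We regard $g_\sigma$ as an even polynomial in $z$.
Then $g_\sigma-f$ vanishes to order at least four at $z=\sqrt\sigma$.

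The cubic Taylor polynomials of $16v^{1/2}$, $16v^{3/2}$ and $16v^{5/2}$ at $v=1$
are
\[
   5+15v-5v^2+v^3\,,\qquad -1+9v+9v^2-v^3\,,\qquad 1-5v+15v^2+5v^3\,.
\]
Writing $w=\sigma v$, we obtain $16\sigma^{-1/2}g_\sigma=\sum_it_iv^i$, where
\begin{align*}
   t_0&=5C-B\sigma+\sigma^2\,, & t_1&=15C+9B\sigma-5\sigma^2\,,\\
   t_2&=-5C+9B\sigma+15\sigma^2\,, & t_3&=C-B\sigma+5\sigma^2\,.
\end{align*}
With $(q_0,q_1,q_2):=(C,B\sigma,\sigma^2)$, the Wronskian with respect to $z$
satisfies
\[
   16\sigma^{-1/2}\,\Wr(f,g_\sigma)=\sum_{i,j}(2i-2j-1)\,t_iq_j\,v^{i+j}\,.
\]
This polynomial has degree at most five in $v$. It is divisible by $(v-1)^3$,
because $\Wr(f,g_\sigma)=\Wr(f,g_\sigma-f)$. Comparing the coefficients of $1$, $v$
and $v^5$ shows that it equals $(v-1)^3E(\sigma,w)$, where
\begin{align*}
   E(\sigma,w):={}&C(5C-B\sigma+\sigma^2)
      +\big(3BC+(8C-3B^2)\sigma+3B\sigma^2\big)w\\
      &+(C-B\sigma+5\sigma^2)w^2\,.
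\end{align*}
From this formula,
\begin{equation}
\label{eqn:difference}
   E(\sigma,w)-E(w,\sigma)=4B(w-\sigma)(C-\sigma w)\,.
\end{equation}

Let $s_0:=-9+4\sqrt5$, a root of $s^2+18s+1$. Let $Y$ be the germ of
\[
   \{(B,C,s)\mid E(1,s)=E(s,1)=0\}
\]
at $(0,s_0,s_0)$. At this point, $E(1,s)$ takes the value
$s_0(s_0^2+18s_0+1)=0$, and its partial derivatives satisfy
\[
   \partial_CE(1,s)=s_0^2+18s_0+1=0\,,\qquad
   \partial_sE(1,s)=2s_0(s_0+9)\neq0\,.
\]
So $E(1,s)=0$ is a smooth surface near this point, with local coordinates $B$ and
$C-s$. By \eqref{eqn:difference}, $Y$ is defined on this surface by $B(C-s)=0$.
Hence $Y$ is a node.

Choose a branch of $\sqrt s$ near $s_0$. To each point of $Y$ we associate
\[
   V:=\langle f,\ g_1,\ g_s\rangle\subset\CC_6[z]\,.
\]
We first check that $\dim V=3$. Since $f$ is odd and non-zero, it is enough to show
that $g_1$ and $g_s$ are independent at $(0,s_0,s_0)$. If they were dependent, their
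coefficients of $1$ and $w$ would give
\[
   s_0(3s_0-1)(s_0+5)=(3-s_0)(5s_0+1)\,,
\]
that is, $(s_0-1)(3s_0^2+22s_0+3)=0$. This is false, as the second factor equals
$-32s_0$.

Next we find the ramification of $V$. At $z=1$, the polynomial $g_1-f$ vanishes to
order at least four. Since $E(s,1)=0$, some non-zero combination of $f$ and $g_s$
vanishes there to order at least two. These two polynomials are independent, so the
vanishing sequence at $1$ is termwise at least $(0,2,4)$. The equation $E(1,s)=0$
gives the same conclusion at $\sqrt s$. By the symmetry $z\mapsto-z$, it also holds
at $-1$ and $-\sqrt s$. The total weight is $N=12$, so all four sequences are exactly
$(0,2,4)$.

We now have a map $Y\to\calH(\bolde)$, with marked points
$(1,-1,\sqrt s,-\sqrt s)$. It is injective, because the marked points determine $s$
and the odd part of $V$ determines $B$ and $C$. The cross-ratio of the marked points
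is a local coordinate in $s$ near $s_0$. So the induced map
$\PGL_2(\CC)\times Y\to\calH(\bolde)$ is also injective. Both sides have pure
dimension four, and Lemma~\ref{lem:branches} completes the proof.
\end{proof}

\subsection{The classification}

\begin{proof}[Proof of Theorem~\ref{thm:classification}]
The smooth cases are Proposition~\ref{prop:smooth}.
Proposition~\ref{prop:sextics} gives the required stratum for $(r,m)=(2,4)$.
Repeated use of Lemma~\ref{lem:increase} gives one for all $r\geq2$ and $m\geq4$.
\end{proof}

\end{document}
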